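\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[parfill]{parskip}
\usepackage[utf8]{inputenc}
\usepackage[final]{hyperref}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A short proof of local well-posedness for YM-LG]{A short proof of local well-posedness for the Yang-Mills equations in Lorenz gauge below the energy norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

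\begin{abstract}
Tesfahun proved that the Yang-Mills equations in Lorenz gauge are locally well-posed for potential and curvature in $H^s$ and $H^r$, with $(s,r)=(\frac67+,-\frac1{14}+)$ or $(1-,0)$, and that uniqueness is unconditional in the second case. We give a simpler proof. The solution is constructed from the wave equation for the potential alone, in a norm which gives the divergence-free part of the potential $r+1$ derivatives. The null structure reduces to one orthogonality relation. The only dispersive input is one bilinear $L^2$ inequality, which we prove by Cauchy-Schwarz.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of a theorem of Tesfahun \cite{Te}: the Yang-Mills equations in Lorenz gauge (YM-LG) are locally well-posed for large data below the energy norm, and their finite energy solutions are unconditionally unique.

Fix the Lie algebra $\mathfrak g$ of a compact Lie group, such as $so(n)$ or $su(n)$, and an invariant inner product on it. We use the metric $\diag(-1,1,1,1)$ on $\R^{1+3}$ and the summation convention. Greek indices take the values $0,\dots,3$ and Roman ones $1,2,3$. We write $\partial=(\partial_t,\nabla)$ and $\square=-\partial_t^2+\Delta$. A $\mathfrak g$-valued potential $A=(A_0,\mathbf A)$ has covariant derivative $D_\alpha=\partial_\alpha+[A_\alpha,\cdot]$ and curvature
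\begin{equation}\label{Curv}
F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta].
\end{equation}
YM-LG is the system
\begin{equation}\label{YM}
D^\alpha F_{\alpha\beta}=0,\qquad \partial^\alpha A_\alpha=0 .
\end{equation}

For regular data the Yang-Mills equations were solved by Segal \cite{Seg} and Eardley and Moncrief \cite{EM}. Klainerman and Machedon \cite{KM95} reached finite energy by means of local Coulomb gauges, and Oh \cite{Oh} gave another proof using the Yang-Mills heat flow. Tao \cite{Tao} treated small $H^s$ data, $s>\frac34$, in temporal gauge. In Lorenz gauge the finite energy result is due to Selberg and Tesfahun \cite{ST}, and the first result below energy is \cite{Te}. Pecher lowered the exponents for local well-posedness to $(\frac34+,-\frac18+)$ in \cite{P1} and to $(\frac57+,-\frac17+)$ in \cite{P2}. We do not recover his range.

These Lorenz gauge proofs all iterate a coupled system of wave equations for $A$ and $F$, rewritten in terms of null forms. In \cite{Te} this leads to sixteen multilinear estimates, which are checked against the atlas of product laws of D'Ancona, Foschi and Selberg \cite{DFS} and a null form theorem from \cite{ST}.

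Here $F$ is not an unknown in the construction. We estimate only $A$, and we put its divergence-free part $B$ in $H^{r+1}$. This has three effects.
\begin{enumerate}[(1)]
\item The one quadratic term without null structure is of the form $B\,\partial B$, and can be estimated as it stands. The equation for $B$ is a projection of the equation for $A$. No quartic term has to be estimated in space-time norms.
\item Both $A$ and $B$ carry the modulation exponent $\frac34+$. Every null form then gains a quarter of a derivative by a pointwise inequality, and what remains is a product in $L^2$. We prove the product estimate directly, so \cite{DFS} is not needed.
\item Uniqueness becomes a statement about $A$. Its unconditional form follows from the same $L^2$ estimate, applied on short time intervals.
\end{enumerate}

Several ingredients are borrowed. The null structure of $[A^\alpha,\partial_\alpha\,\cdot\,]$ is from \cite{ST}. That $[A^\alpha,\partial_\beta A_\alpha]$ is null apart from the interaction of the divergence-free parts is the key observation of \cite{Te}. The null structure of the divergence-free part of $[A^i,\nabla A_i]$ and the regularization of constrained data go back to \cite{KM95}. The exponent $\frac34+$ is used in \cite{Cu,Tao,Te}. The $L^2$ estimates of Section~\ref{SecProd} are known \cite{KM96,FK,Sel}, and the localization to cubes in their proof is that of \cite{KT}. Proving unconditional uniqueness by successive gains of regularity is Zhou's idea \cite{Zh}, used also in \cite{Te,P3}. Time intervals depending on the frequency appear in \cite{BC,KoTz}.

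\subsection{YM-LG as a system of nonlinear wave equations}
Put $N=N(A)=Q(A,A)+K(A,A,A)$, where
\[
Q_\beta(A,A')=-2[A^\alpha,\partial_\alpha A'_\beta]+[A^\alpha,\partial_\beta A'_\alpha],\qquad
K_\beta(A,A',A'')=-[A^\alpha,[A'_\alpha,A''_\beta]].
\]
Inserting \eqref{Curv} gives, for any smooth $A$,
\begin{equation}\label{Ident}
D^\alpha F_{\alpha\beta}+D_\beta(\partial^\alpha A_\alpha)=\square A_\beta-N_\beta .
\end{equation}
Under the Lorenz condition, the Yang-Mills equations are therefore equivalent to
\begin{equation}\label{WaveA}
\square A=N(A).
\end{equation}
Together with the Bianchi identity they imply $D^\alpha D_\alpha F_{\beta\gamma}=2[F^\alpha{}_\beta,F_{\alpha\gamma}]$, which expands to (see \cite[Section 3.2]{ST})
\begin{equation}\label{WaveF}
\begin{split}
\square F_{\beta\gamma}={}&-2[A^\alpha,\partial_\alpha F_{\beta\gamma}]+2[\partial_\gamma A^\alpha,\partial_\alpha A_\beta]-2[\partial_\beta A^\alpha,\partial_\alpha A_\gamma]\\
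&+2[\partial^\alpha A_\beta,\partial_\alpha A_\gamma]+2[\partial_\beta A^\alpha,\partial_\gamma A_\alpha]-[A^\alpha,[A_\alpha,F_{\beta\gamma}]]\\
&+2[F_{\alpha\beta},[A^\alpha,A_\gamma]]-2[F_{\alpha\gamma},[A^\alpha,A_\beta]]-2[[A^\alpha,A_\beta],[A_\alpha,A_\gamma]].
\end{split}
\end{equation}

\subsection{The Cauchy problem and statement of the result}
We assume throughout that
\begin{equation}\label{Range}
\tfrac{s-1}{2}<r\le0,\qquad r<4s-\tfrac72 .
\end{equation}
This includes both cases of \cite{Te}, namely $(s,r)=(\frac67+\varepsilon,-\frac1{14}+\varepsilon)$ and $(1-\varepsilon,0)$ with $\varepsilon>0$ small. It implies $\frac67<s<1$, $r>-\frac1{14}$ and $2s-r>\frac74$.

Write $v[t]=(v(t),\partial_tv(t))$. We prescribe
\begin{equation}\label{Data}
A[0]=(a,\dot a)\in H^s\times H^{s-1},\qquad F[0]=(f,\dot f)\in H^r\times H^{r-1}.
\end{equation}
As in \cite{ST,Te}, the data obey the relations which \eqref{Curv} and \eqref{YM} impose at $t=0$:
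\begin{equation}\label{Const}
\left\{
\begin{aligned}
f_{ij}&=\partial_ia_j-\partial_ja_i+[a_i,a_j], & f_{0i}&=\dot a_i-\partial_ia_0+[a_0,a_i],\\
\dot f_{ij}&=\partial_i\dot a_j-\partial_j\dot a_i+[\dot a_i,a_j]+[a_i,\dot a_j], & \dot f_{0i}&=\partial^jf_{ji}+[a^\alpha,f_{\alpha i}],\\
\dot a_0&=\partial^ia_i, & 0&=\partial^if_{0i}+[a^i,f_{0i}].
\end{aligned}
\right.
\end{equation}
The last relation is the Gauss law, that is, the component $\beta=0$ of the Yang-Mills equations.

A \emph{solution} on $S_T=(-T,T)\times\R^3$ is a pair
\begin{equation}\label{Class}
\left\{
\begin{aligned}
A&\in C([-T,T];H^s)\cap C^1([-T,T];H^{s-1}),\\
F&\in C([-T,T];H^r)\cap C^1([-T,T];H^{r-1})
\end{aligned}
\right.
\end{equation}
which takes the data and satisfies $\partial^\alpha A_\alpha=0$, \eqref{WaveA} and \eqref{WaveF} in the sense of distributions. The relation \eqref{Curv} is not assumed.

To give a meaning to the products, recall the Sobolev multiplication law on $\R^3$: if $\sigma_1+\sigma_2>0$ and $\sigma_1,\sigma_2\neq\frac32$, then
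\begin{equation}\label{Sob}
H^{\sigma_1}\cdot H^{\sigma_2}\subset H^{\sigma},\qquad\sigma=\min(\sigma_1,\sigma_2,\sigma_1+\sigma_2-\tfrac32).
\end{equation}
In particular $N(A)\in C_tH^{2s-5/2}$. The quadratic terms of \eqref{WaveF} are read in divergence form:
\begin{align*}
[V^\alpha,\partial_\alpha\psi]&=\partial_\alpha[V^\alpha,\psi]\qquad(V=A\text{ or }\partial_\beta A),\\
2[\partial_\beta A^\alpha,\partial_\gamma A_\alpha]&=\partial_\beta[A^\alpha,\partial_\gamma A_\alpha]-\partial_\gamma[A^\alpha,\partial_\beta A_\alpha],\\
[\partial^\alpha A_\beta,\partial_\alpha A_\gamma]&=\partial^\alpha[A_\beta,\partial_\alpha A_\gamma]-[A_\beta,N_\gamma].
\end{align*}
These are the limits of the corresponding products of spatial mollifications. By \eqref{Sob}, every term of \eqref{YM}, \eqref{WaveA} and \eqref{WaveF} is then a distribution which depends continuously on $(A,F)$ in \eqref{Class}.

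Let $\Lambda=\angles\nabla=(1-\Delta)^{1/2}$ and $v_\pm=\frac12\bigl(v\pm(i\Lambda)^{-1}\partial_tv\bigr)$. The spaces $X^{\sigma,b}_\pm$ are recalled in Section~\ref{SecRed}.

\begin{theorem}\label{Main}
Assume \eqref{Range}, and let the data \eqref{Data} satisfy \eqref{Const}.
\begin{enumerate}[(i)]
\item (Local well-posedness.) There is a solution on $S_T$, where $T>0$ depends only on the norm of the data. It satisfies \eqref{Curv} and \eqref{YM}, and for small $\delta>0$
\begin{equation}\label{Xreg}
A_\pm\in X_\pm^{s,\frac34+\delta}(S_T),\qquad F_\pm\in X_\pm^{r,\frac12+\delta}(S_T).
\end{equation}
No other solution has the first of these properties for any $\delta>0$. The solution is a locally Lipschitz function of the data in the norms \eqref{Xreg}, and hence in \eqref{Class}. If the spatial derivatives of the data up to order $m$ have the regularity \eqref{Data}, then those of the solution have the regularity \eqref{Xreg}, with the same $T$.
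\item (Unconditional uniqueness.) If $s>\frac{20}{21}$, and in particular if $(s,r)=(1-\varepsilon,0)$ with $\varepsilon$ small, there is no other solution in the class \eqref{Class}.
\end{enumerate}
\end{theorem}

\begin{remark}
The constraints are used in \cite{ST,Te} to identify the null form system with \eqref{WaveA}--\eqref{WaveF}. They cannot be dropped from the theorem, as the following example shows. It is not needed later.

Let $[X,Y]\ne0$, and choose $p>s$, $q>r$ with $p+q<1<2p+q$. Let $w_n=e^{it\abs\nabla}(e^{inx_1}\chi)$ with $\chi\neq0$ real and $\widehat\chi\in C_c^\infty$. Then $w_n=e^{in(t+x_1)}\chi(x+te_1)+o(1)$ in $L^2_x\cap L^\infty_x$. The potential $A_0=n^{-p}(\operatorname{Re}w_n)X$, $\mathbf A=0$ solves \eqref{WaveA}, and \eqref{WaveF} becomes
\[
\square F_{12}=2[A_0,\partial_tF_{12}]+[A_0,[A_0,F_{12}]].
\]
Give $F_{12}$ the data of the free wave $\Phi=n^{-q}(\operatorname{Im}w_n)Y$, and let the other independent components of $F$ vanish. All data tend to zero in \eqref{Data}. The energy inequality gives $\norm{(F_{12}-\Phi)[t]}_{H^1\times L^2}\lesssim n^{1-p-q}$, so $\square F_{12}=2[A_0,\partial_t\Phi]+o(1)$ in $L^2_x$. Hence $n^{p+q-1}\square F_{12}\to\chi(x+te_1)^2[X,Y]$ in distributions, and $F_{12}$ is unbounded.
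\end{remark}

Implicit constants may depend on $s$, $r$, $\delta$ and $\mathfrak g$. We write $\widehat u$ and $\widetilde u$ for the Fourier transforms in $x$ and in $(t,x)$. Besides \eqref{Sob}, we quote only the energy method for smooth solutions and the three linear facts in Section~\ref{SecSpaces}.

Section~\ref{SecNull} describes the null structure. Section~\ref{SecRed} deduces Theorem~\ref{Main} from three lemmas. Section~\ref{SecProd} proves the product estimate, and Sections~\ref{SecNL} and~\ref{SecUnq} derive the three lemmas from it.

\section{Null structure in the bilinear terms}\label{SecNull}

The bracket plays no role in the estimates, so in this section we expand in a basis of $\mathfrak g$ and treat $A$ as $\C^4$-valued. We write $z\cdot z'=z^\alpha z'_\alpha$, and regard $3$-vectors as $4$-vectors with zero time component. For $\xi\ne0$ set
\[
\omega=\xi/\abs\xi,\qquad \ell_\pm=(1,\pm\omega),\qquad k_\pm=(\pm\angles\xi,\xi).
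\]
For any function $v$,
\begin{equation}\label{Deriv}
v=v_++v_-,\qquad\widehat{\partial v}=ik_+\widehat v_++ik_-\widehat v_- .
\end{equation}

\subsection{Splitting the potential}
Let $\PP$ be the orthogonal projection onto divergence-free vector fields, and put
\[
B=\PP\mathbf A,\qquad\widehat p=\omega\cdot\widehat{\mathbf A}.
\]
Any $4$-vector field $V=(V_0,\mathbf V)$ splits as
\begin{equation}\label{Split}
\widehat V=\widehat\phi_+\ell_++\widehat\phi_-\ell_-+\widehat{\PP\mathbf V},\qquad \widehat\phi_\pm[V]=\tfrac12(\widehat V_0\pm\omega\cdot\widehat{\mathbf V}).
\end{equation}
The Lorenz condition reads $\partial_tA_0=i\abs\nabla p$. It gives
\begin{equation}\label{Phi}
\phi_\pm[A]=A_{0,\pm}\pm\tfrac12(1-\abs\nabla\Lambda^{-1})p,\qquad
\phi_\pm[\partial_tA]=i\Lambda p_\pm-\tfrac i2(\Lambda-\abs\nabla)p,
\end{equation}
and clearly $\phi_\pm[\partial_jA]=\partial_j\phi_\pm[A]$. Thus $\phi_\pm$ is a half-wave of sign $\pm$, up to a term that is two derivatives smoother.

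We call $\widehat\phi_\pm\ell_\pm$ a \emph{gauge wave} of sign $\pm$. The last term of \eqref{Split} is split by \eqref{Deriv} into two divergence-free pieces built from $B_\pm$, which we call \emph{transverse waves}. The Fourier transform of a wave of either kind and of sign $\pm$ takes values $z$ with
\[
z\cdot\ell_\pm=0 .
\]
This is the only way in which the gauge condition enters the nonlinear estimates.

\subsection{The symbols}
Let $(\tau_0,\xi_0)=(\tau_1,\xi_1)+(\tau_2,\xi_2)$ with all $\xi_j\neq0$, and let $\pm_0,\pm_1,\pm_2$ be any signs. Denote by $\omega_j,\ell_j,k_j$ the vectors above for $\xi_j$ and $\pm_j$. For $0<\kappa\le\frac12$ put
\[
\lambda_j=\angles{\xi_j},\qquad L_j=\angles{\tau_j\mp_j\lambda_j},\qquad
\Theta=\Bigl(\frac{L_0L_1L_2}{\min(\lambda_0,\lambda_1,\lambda_2)}\Bigr)^\kappa .
\]

\begin{lemma}\label{LemSym}
If $z_1\cdot\ell_1=0$, then
\begin{equation}\label{Sym1}
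\abs{z_1\cdot\ell_2}+\lambda_2^{-1}\abs{z_1\cdot k_2}\lesssim\Theta\abs{z_1}.
\end{equation}
Moreover,
\begin{equation}\label{Sym2}
\abs{\omega_0\times\xi_2}\lesssim\Theta\min(\lambda_1,\lambda_2),\qquad\lambda_2\abs{\omega_0\times\omega_2}\lesssim\min(\lambda_1,\lambda_2).
\end{equation}
\end{lemma}

\begin{proof}
Put $t_j=\pm_j\abs{\xi_j}$ and $h=t_1+t_2-t_0$, so that $\angles h\lesssim L_0L_1L_2$. We have
\begin{align*}
t_1t_2\abs{\ell_1-\ell_2}^2&=(t_1+t_2)^2-t_0^2=h(t_1+t_2+t_0),\\
t_0t_2\abs{\ell_0-\ell_2}^2&=t_1^2-(t_0-t_2)^2=h(t_1+t_0-t_2),
\end{align*}
and the second identity also holds with $1$ and $2$ exchanged. Hence
$\min(\abs{\xi_i},\abs{\xi_j})\abs{\ell_i-\ell_j}^2\le4\abs h$ for all $i,j$. Since $\abs{\ell_i-\ell_j}\le2$ and $2\kappa\le1$, we obtain the familiar angle bound $\abs{\ell_i-\ell_j}\lesssim\Theta$.

Now \eqref{Sym1} follows from $z_1\cdot\ell_2=z_1\cdot(\ell_2-\ell_1)$, from $\pm_2k_2/\lambda_2=\ell_2+O(\lambda_2^{-2})$ and from $\lambda_2^{-2}\le\Theta$. For \eqref{Sym2}, use $\abs{\omega_0\times\xi_2}=\abs{\omega_0\times\xi_1}$ and $\abs{\omega_0\times\omega_j}\le\min(1,\abs{\ell_0-\ell_j})$.
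\end{proof}

\section{Reduction of Theorem \ref{Main} to nonlinear estimates}\label{SecRed}

\subsection{Spaces and linear estimates}\label{SecSpaces}
Define
\[
\norm u_{X_\pm^{\sigma,b}}=\norm{\angles\xi^\sigma\angles{\tau\mp\angles\xi}^b\,\widetilde u}_{L^2},\qquad
\norm u_{H^{\sigma,b}}=\norm{\angles\xi^\sigma\angles{\abs\tau-\angles\xi}^b\,\widetilde u}_{L^2}.
\]
For $b\le0$ we have $H^{\sigma,b}=X_+^{\sigma,b}\cap X_-^{\sigma,b}$. On a slab $I\times\R^3$, $\abs I\le2$, we use the restriction norms, and we usually omit $I$ from the notation. Fix
\[
b=\tfrac34+\delta,\qquad b'=\tfrac12+\delta,\qquad\kappa=\tfrac14-2\delta,
\]
so that $b-\kappa>b'$ and $-\kappa=b-1+\delta$. By \eqref{Range}, for all small $\delta>0$,
\begin{equation}\label{Delta}
s>1-\kappa,\qquad 2s-r>2-\kappa,\qquad 4s-r>\tfrac52+2b',\qquad s-b'>\tfrac13 .
\end{equation}
Put $\norm v_\sigma=\sum_\pm\norm{v_\pm}_{X_\pm^{\sigma,b}}$. We use three standard facts; see \cite[Section 2.6]{TaoB} and \cite[Section 4]{ST}.
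\begin{enumerate}[(a)]
\item $X_\pm^{\sigma,b'}$ embeds in the bounded continuous $H^\sigma$-valued functions of $t$.
\item Multiplication by the indicator function of a time interval is bounded on $X_\pm^{\sigma,-\kappa}$, and hence on $H^{\sigma,-\kappa}$, uniformly in the interval. This is the corresponding property of $H^{-\kappa}(\R)$, $0\le\kappa<\frac12$.
\item The equation $(\square-1)v=G$ is equivalent to $(\partial_t\mp i\Lambda)v_\pm=\mp(2i\Lambda)^{-1}G$. Its solution with data at $t_0\in I$ satisfies
\begin{equation}\label{Lin}
\norm v_\sigma\lesssim\norm{v[t_0]}_{H^\sigma\times H^{\sigma-1}}+\abs I^\delta\norm G_{H^{\sigma-1,-\kappa}} .
\end{equation}
\end{enumerate}

Our norms for the potential, the source and the data are
\begin{align*}
\norm A_\cX&=\norm A_s+\norm B_{r+1},\\
\norm G_\cY&=\norm G_{H^{s-1,-\kappa}}+\norm{\PP\mathbf G}_{H^{r,-\kappa}},\\
\norm{(a,\dot a)}_\cD&=\norm{(a,\dot a)}_{H^s\times H^{s-1}}+\norm{(\PP\mathbf a,\PP\dot{\mathbf a})}_{H^{r+1}\times H^r}.
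\end{align*}
Note that $\cX\subset L^2_{t,x}\subset\cY$, and that by \eqref{Lin}
\begin{equation}\label{LinX}
\norm A_\cX\lesssim\norm{A[t_0]}_\cD+\abs I^\delta\norm{(\square-1)A}_\cY .
\end{equation}
By \eqref{Sob} the brackets $[a_\alpha,a_\beta]$ lie in $L^2\subset H^r$. So the first line of \eqref{Const} shows that $(a,\dot a)\in\cD$, with locally Lipschitz dependence on the data \eqref{Data}. The same holds after any number of spatial derivatives.

\subsection{The nonlinear estimates}
We call $A$ a \emph{Lorenz field} if $\partial^\alpha A_\alpha=0$.

\begin{lemma}\label{LemNL}
Let $A,A'$ be Lorenz fields and $B'=\PP\mathbf A'$. Then, uniformly in $I$,
\begin{align}
\label{N1}\norm{[A^\alpha,\partial_\alpha\psi]}_{H^{\sigma-1,-\kappa}}&\lesssim\norm A_s\norm\psi_\sigma\qquad(s\le\sigma\le s+1),\\
\label{N2}\norm{[A^\alpha,\partial_\beta A'_\alpha]}_{H^{s-1,-\kappa}}&\lesssim\norm A_\cX\norm{A'}_\cX,\\
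\label{N3}\norm{\PP\bigl(\mathbf Q(A,A')+2[A^\alpha,\partial_\alpha B']\bigr)}_{H^{r,-\kappa}}&\lesssim\norm A_s\norm{A'}_s,\\
\label{N4}\norm{uv}_{L^2_tH^{2/3}}&\lesssim\norm u_s\norm v_s,\\
\label{N5}\norm{u\,\partial v}_{L^2_tH^{1/3}}&\lesssim\norm u_s\norm v_{5/3}.
\end{align}
\end{lemma}

We combine \eqref{N2}, \eqref{N3} and the cases $\sigma=s$, $\sigma=r+1$ of \eqref{N1}. We also combine \eqref{N4} with $H^{2/3}\cdot H^{5/6}\subset L^2$. For Lorenz fields this gives
\begin{equation}\label{QK}
\norm{Q(A,A')}_\cY\lesssim\norm A_\cX\norm{A'}_\cX,\qquad
\norm{K(A,A',A'')}_{L^2_{t,x}}\lesssim\norm A_s\norm{A'}_s\norm{A''}_s .
\end{equation}

\begin{lemma}\label{LemF}
Let $A\in\cX$ be a Lorenz field solving \eqref{WaveA}, and let $F$ be its curvature. Then $F_\pm$ is a sum of multilinear expressions in $A$ of degree at most three, which commute with spatial translations and are bounded from $\cX$ to $X_\pm^{r,b'}$.
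\end{lemma}

\begin{lemma}\label{LemUnq}
Let $\frac9{10}<s<1$ and $T\le1$, and let $A$ be as in \eqref{Class} and solve \eqref{WaveA}. Then $\norm A_\sigma<\infty$ for every $\sigma<3s-2$.
\end{lemma}

\subsection{Regularization of the data}
We shall construct the solution as a limit of smooth solutions of \eqref{YM}. Thus the constraints need to be propagated only for smooth data.

\begin{lemma}\label{LemData}
If the data \eqref{Data} satisfy \eqref{Const}, then $(a,\dot a)$ is a limit in $\cD$ of $H^\infty$ data satisfying \eqref{Const}.
\end{lemma}

\begin{proof}
Put $e_i=f_{0i}$. Given $a$ and $e$, the relations \eqref{Const} determine the remaining data, and the only constraint left is $\dv e+[a^i,e_i]=0$. The resulting $(a,\dot a)\in\cD$ depends continuously on $a\in H^s$, $\PP\mathbf a\in H^{r+1}$ and $e\in H^r$. Let $\Pi_n$ be the Fourier cutoff to $\abs\xi\le n$, let $a^n=\Pi_na$, and put $D^n_i=\partial_i+[a^n_i,\cdot]$. Then
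\[
g_n:=\sum_iD^n_i\Pi_ne_i=\sum_i\bigl([\Pi_na_i,\Pi_ne_i]-\Pi_n[a_i,e_i]\bigr)\in H^\infty .
\]
Since $\dot H^1\subset W^{1,\infty}+H^1$, \eqref{Sob} gives $H^s\cdot\dot H^1\subset H^{s-1/2}\subset H^{-r}$. By duality $H^s\cdot H^r\subset\dot H^{-1}$, so $g_n\to0$ in $\dot H^{-1}$.

The inner product of $\mathfrak g$ is invariant, so $\abs{\nabla\abs\varphi}\le\abs{D^n\varphi}$, and therefore $\norm\varphi_{L^6}\lesssim\norm{D^n\varphi}_{L^2}$. As $a^n$ is bounded in $L^3$, it follows that $\norm{D^n\varphi}_{L^2}\sim\norm{\nabla\varphi}_{L^2}$ uniformly in $n$. The Riesz representation theorem now gives $\varphi_n\in\dot H^1$ with $\sum_iD^n_iD^n_i\varphi_n=-g_n$ and $D^n\varphi_n\to0$ in $L^2\subset H^r$. By elliptic regularity $D^n\varphi_n\in H^\infty$. Take $e^n=\Pi_ne+D^n\varphi_n$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\emph{Step 1: differences and derivatives.}
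Let $A,A'$ be Lorenz fields which solve \eqref{WaveA} on $I\ni0$ and have $\cX$ norms at most $M$. By \eqref{LinX} and \eqref{QK},
\[
\norm{A-A'}_\cX\le C\norm{A[0]-A'[0]}_\cD+C\abs I^\delta(1+M)^2\norm{A-A'}_\cX .
\]
Suppose that
\begin{equation}\label{Small}
C\abs I^\delta(1+M)^2\le\tfrac12 .
\end{equation}
Then
\begin{equation}\label{Lip}
\norm{A-A'}_\cX\le2C\norm{A[0]-A'[0]}_\cD .
\end{equation}

Under \eqref{Small}, higher regularity persists as well. Assume that $\nabla^jA[0]\in\cD$ for $j\le m+1$ and, inductively, that $\nabla^jA\in\cX$ for $j\le m$. Apply $\Delta_h\partial_x^\nu$ to \eqref{WaveA}, where $\abs\nu=m$ and $\Delta_h$ is a spatial difference quotient. These operations preserve the Lorenz condition. The terms in which all of them fall on one factor contribute at most $\frac12\norm{\Delta_h\partial_x^\nu A}_\cX$ to \eqref{LinX}, by \eqref{QK} and \eqref{Small}, and are absorbed. The other terms are bounded, uniformly in $h$, by a polynomial in $\norm{\nabla^jA}_\cX$, $j\le m$. Letting $h\to0$, we bound $\norm{\nabla^{m+1}A}_\cX$ in terms of $M$ and the data.

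\emph{Step 2: smooth solutions.}
Take $H^\infty$ data satisfying \eqref{Const}, with $\norm{A[0]}_\cD\le R$. The energy method gives an $H^\infty$ solution of \eqref{WaveA}, which continues as long as $A[t]$ is bounded in $H^3\times H^2$. Put $u=\partial^\alpha A_\alpha$. Since $D^\beta D^\alpha F_{\alpha\beta}=0$ identically, \eqref{Ident} gives $D^\beta D_\beta u=0$. By \eqref{Const} and \eqref{Ident} we have $u[0]=0$. Hence $u=0$, and \eqref{YM} and \eqref{WaveF} hold.

For $0\le t\le1$ with $[-t,t]$ inside the interval of existence, consider
\[
z(t)=R+t^\delta\norm{\mathbf 1_{[-t,t]}(N(A)-A)}_{\cY(\R)} .
\]
This function is continuous because $L^2_{t,x}\subset\cY$, and $z(0)=R$. By \eqref{LinX} we have $\norm A_{\cX([-t,t])}\lesssim z(t)$. So \eqref{QK} and fact (b) give
\[
z(t)\le R+C't^\delta(1+z(t))^3 .
\]
By continuity there is $T=T(R)\in(0,1]$ such that $z(t)\le R+1$ for $t\le T$. Thus $\norm A_{\cX([-t,t])}\le M=M(R)$. Decrease $T(R)$ so that \eqref{Small} holds on $[-T,T]$. Step 1 then bounds $A[t]$ in $H^3\times H^2$. The solution therefore exists on $[-T,T]$, with $\norm A_\cX\le M$.

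\emph{Step 3: existence.}
For general data let $R=\norm{(a,\dot a)}_\cD+1$, and approximate by Lemma~\ref{LemData}. By \eqref{Lip} the smooth solutions converge in $\cX([-T,T])$ to a Lorenz field $A$ solving \eqref{WaveA}. By Lemma~\ref{LemF} their curvatures converge to the curvature $F$ of $A$ in the norm \eqref{Xreg}. Both convergences hold in \eqref{Class}, so \eqref{YM} and \eqref{WaveF} pass to the limit. Evaluating \eqref{Curv}, its time derivative and \eqref{YM} at $t=0$ shows that $F[0]=(f,\dot f)$. Lipschitz dependence and persistence of regularity follow from Step 1 for $A$, and then from Lemma~\ref{LemF} for $F$.

\emph{Step 4: uniqueness of $A$.}
Let $(A',F')$ be a solution with the same data and with $\norm{A'}_s<\infty$; we may decrease $\delta$ if necessary. By \eqref{N3} and \eqref{QK}, the field $\psi=B'$ solves a linear equation
\[
(\square-1)\psi=-2\PP[A'^\alpha,\partial_\alpha\psi]+G,\qquad G\in H^{r,-\kappa},\quad\psi[0]\in H^{r+1}\times H^r .
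\]
By \eqref{Lin} and \eqref{N1}, on a short interval about $0$ this problem is solved by a contraction both in $\norm\cdot_s$ and in the stronger norm $\norm\cdot_{r+1}$. The two solutions must agree, so $A'\in\cX$ there. Now \eqref{Lip} gives $A'=A$ near $t=0$. Since $A[t]\in\cD$ for all $t$, the argument can be restarted at any time at which $A'[t]=A[t]$. The set of such times is thus open and closed in $[-T,T]$, and $A'=A$.

\emph{Step 5: uniqueness of $F$.}
If one requires \eqref{Curv} of a solution, there is nothing to prove. Otherwise, put $U=F'-F$. By \eqref{WaveF},
\[
\square U+2\partial_\alpha[A^\alpha,U]-\mathcal MU=0,\qquad U[0]=0,
\]
where the entries of the matrix $\mathcal M$ are quadratic forms in $A$. By \eqref{N4}, $\mathcal M\in L^2_tH^{2/3}$. Let $g$ be a test function on $(0,t_1)\times\R^3$, where $t_1$ is small in terms of $\norm A_s$. By \eqref{Lin}, \eqref{N1} and $H^{2/3}\cdot H^{5/3}\subset H^{2/3}$, the adjoint problem
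\[
\square\psi+2[A^\alpha,\partial_\alpha\psi]-\mathcal M^*\psi=g,\qquad\psi[t_1]=0,
\]
has a solution with $\norm\psi_{5/3}<\infty$. By \eqref{N5}, each of its terms lies in $L^2_tH^{1/3}\subset L^2_tH^{-r}$, and is the limit in that space of the same term formed with $\Pi_n\psi$. Testing the equation for $U$ against $\Pi_n\psi$ and letting $n\to\infty$ gives $\iint\angles{U,g}=0$. So $U=0$ on $[0,t_1]$, and repeating the argument in both time directions gives $F'=F$. This proves (i).

\emph{Step 6: unconditional uniqueness.}
Let $s>\frac{20}{21}$, so that $3s-2>\frac67$ and $r>-\frac1{42}$. For small $\eta>0$, the pair $(s',r')=(\frac67+\eta,-\frac1{14}+\eta)$ satisfies \eqref{Range}, $s'<3s-2$ and $r'<r$. By Lemma~\ref{LemUnq}, every solution $(A',F')$ in \eqref{Class} has $\norm{A'}_{s'}<\infty$. Steps 4 and 5 for the pair $(s',r')$ give $(A',F')=(A,F)$. \qed

\section{The product estimate}\label{SecProd}

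For $\mu=1,2,4,\dots$ let $P_\mu$ be the Fourier cutoff to $\mu\le\angles\xi<2\mu$. Put
\[
C_{\mu_0\mu_1\mu_2}=\bigl(\min(\mu_0,\mu_1,\mu_2)\min(\mu_1,\mu_2)\bigr)^{1/2}.
\]

\begin{lemma}\label{LemFree}
If $u_j=e^{\pm_jit\abs\nabla}f_j$ and $f_j=P_{\mu_j}f_j$, then
\[
\norm{P_{\mu_0}(u_1u_2)}_{L^2(\R^{1+3})}\lesssim C_{\mu_0\mu_1\mu_2}\norm{f_1}_{L^2}\norm{f_2}_{L^2}.
\]
\end{lemma}

\begin{proof}
Assume $\mu_1\le\mu_2$. Conjugating a factor does not change $\norm{u_1u_2}_{L^2}$, so to estimate this norm we may take both signs to be $+$. Let $\widehat f_j$ be supported in $E_j$. By Cauchy-Schwarz, $\norm{u_1u_2}_{L^2}^2\lesssim(\sup J)\norm{f_1}_{L^2}^2\norm{f_2}_{L^2}^2$, where
\[
J(\tau,\xi)=\int_{\eta\in E_1,\ \xi-\eta\in E_2}\delta_0(\tau-\abs\eta-\abs{\xi-\eta})\,d\eta
\]
and $\delta_0$ is the Dirac mass. Use as coordinates $\rho=\abs\eta$, $\rho'=\abs{\xi-\eta}$ and the angle $\vartheta$ around $\xi$. Then $d\eta=\rho\rho'\abs\xi^{-1}d\rho\,d\rho'\,d\vartheta$. Since $\rho+\rho'=\tau$ and $\abs{\rho-\rho'}\le\abs\xi$, the variable $\rho$ is confined to an interval of length $\min(\abs\xi,\operatorname{diam}E_1)$. Also $\rho\lesssim\mu_1$ and $\rho'\le\rho+\abs\xi$. Hence
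\begin{equation}\label{J}
J\lesssim\mu_1(\mu_1+\abs\xi)\min\bigl(1,\abs\xi^{-1}\operatorname{diam}E_1\bigr)\lesssim\mu_1^2 .
\end{equation}
This proves the lemma unless $\mu_0\ll\mu_1\sim\mu_2$.

In that case, split $\widehat f_1$ and $\widehat f_2$ into cubes of side $\mu_0$. Each cube of one factor interacts with $O(1)$ cubes of the other. If $u=e^{\pm it\abs\nabla}f$ is one of the pieces, then $u^2$ has frequencies $\abs\xi\sim\mu_1$. The first bound in \eqref{J}, applied to $u\cdot u$, gives
\[
\norm u_{L^4}^2=\norm{u^2}_{L^2}\lesssim(\mu_0\mu_1)^{1/2}\norm f_{L^2}^2 .
\]
Now apply H\"older's inequality to each interacting pair, and sum by Cauchy-Schwarz.
\end{proof}

\begin{lemma}\label{LemProd}
Let $s_0+s_1\ge0$, $s_0+s_2\ge0$ and $S=s_0+s_1+s_2$.
\begin{enumerate}[(i)]
\item If $S>1$, $s_1+s_2>0$ and $S+s_1+s_2>\frac32$, then
\[
\norm{uv}_{L^2_tH^{-s_0}}\lesssim\norm u_{X_{\pm_1}^{s_1,b'}}\norm v_{X_{\pm_2}^{s_2,b'}} .
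\]
\item Let $\mathcal B$ be a bilinear Fourier multiplier in $x$ whose symbol is $O(\Theta)$, for the given signs $\pm_1,\pm_2$ and for all $\pm_0,\tau_1,\tau_2$. If $S>1-\kappa$ and $s_1+s_2>\frac12$, then
\[
\norm{\mathcal B(u,v)}_{H^{-s_0,-\kappa}}\lesssim\norm u_{X_{\pm_1}^{s_1,b}}\norm v_{X_{\pm_2}^{s_2,b}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A function $u\in X_\pm^{0,b'}$ can be written as $\int e^{it\nu}e^{\pm it\abs\nabla}f_\nu\,d\nu$ with $\int\norm{f_\nu}_{L^2}d\nu\lesssim\norm u_{X_\pm^{0,b'}}$, by Fourier inversion and Cauchy-Schwarz. So Lemma~\ref{LemFree} holds for such functions. By Bernstein's inequality and $L^2_tL^2_x\cdot L^\infty_tL^2_x\subset L^2_tL^1_x$, it also holds for them with the constant $\mu_0^{3/2}$. It remains to sum these bounds against the weight $\mu_0^{-s_0}\mu_1^{-s_1}\mu_2^{-s_2}$.

If $\mu_1\lesssim\mu_0\sim\mu_2$, the weighted constant is $O(\mu_1^{1-S})$. This is summable in $\mu_1$, and the sum over $\mu_0\sim\mu_2$ is almost orthogonal. The case $\mu_2\lesssim\mu_0\sim\mu_1$ is symmetric.

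If $\mu_0\ll\mu_1\sim\mu_2$, a geometric mean of the two bounds gives the weighted constant
\[
\mu_0^{3/2-2\theta-s_0}\mu_1^{\theta-s_1-s_2},\qquad0\le\theta\le\tfrac12 .
\]
The hypotheses allow us to choose $\theta$ with $\frac32-S<\theta<s_1+s_2$. Then the exponent of $\mu_1$ and the sum of the two exponents are both negative, so the series converges.

(ii) We may assume $\widetilde u,\widetilde v\ge0$. Take $\pm_0$ to be the sign of $\tau_0$, and use
\[
\Theta\le(L_0L_1L_2)^\kappa(\lambda_0^{-\kappa}+\lambda_1^{-\kappa}+\lambda_2^{-\kappa}).
\]
The factor $L_0^\kappa$ cancels the modulation weight on the left. The factors $L_1^\kappa$ and $L_2^\kappa$ lower $b$ to $b-\kappa>b'$. The factor $\lambda_j^{-\kappa}$ raises $s_j$ by $\kappa$, after which (i) applies.
\end{proof}

In (i) the last two hypotheses are automatic when $S>1$ and $s_1+s_2>\frac12$.

\section{Proof of Lemmas \ref{LemNL} and \ref{LemF}}\label{SecNL}

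All the decompositions below use only Fourier multipliers in $x$. Each piece may therefore be extended separately from $I$ to $\R$, and estimated there. For a gauge wave we extend the amplitude $\phi_\pm$. For a transverse wave we apply $\PP$ to the extension.

\subsection{Proof of Lemma \ref{LemNL}}
Since $\angles{\tau\mp\angles\xi}\lesssim\angles\xi\angles{\tau\pm\angles\xi}$, the operator $\Lambda^{-1}$ maps $X_\mp^{\sigma,b}$ to $X_\pm^{\sigma,b}$. So \eqref{Phi} gives
\[
\norm{\phi_\pm[A]}_{X_\pm^{s,b}}+\norm{\phi_\pm[\partial A]}_{X_\pm^{s-1,b}}\lesssim\norm A_s .
\]
Thus $A$ is a sum of gauge and transverse waves in $X_\pm^{s,b}$, and $\partial_\beta A'$ is a sum of such waves in $X_\pm^{s-1,b}$.

For \eqref{N1}, split $A$ in this way and $\psi$ by \eqref{Deriv}. By \eqref{Sym1} the symbol is $O(\Theta\lambda_2)$. Apply Lemma~\ref{LemProd}(ii) with
\[
(s_0,s_1,s_2)=(1-\sigma,\ s,\ \sigma-1),\qquad S=s>1-\kappa .
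\]

For \eqref{N2}, split both factors. If at least one of the two waves is a gauge wave, the symbol is $O(\Theta)$, by \eqref{Sym1} or by the same bound with $1$ and $2$ exchanged. Such terms are covered by the triple above with $\sigma=s$. What remains is $[B^i,\partial_\beta B'_i]$. For this term apply Lemma~\ref{LemProd}(i) with
\[
(s_0,s_1,s_2)=(1-s,\ r+1,\ r),\qquad S=2r+2-s>1 .
\]

The expression in \eqref{N3} equals
\[
-2\PP[A^\alpha,\partial_\alpha(\mathbf A'-B')]+\PP[A^\alpha,\nabla A'_\alpha].
\]
The Fourier transform of $\mathbf A'-B'$ is $\omega(\widehat p\,'_++\widehat p\,'_-)$, and at the output frequency $\PP$ maps a vector $y$ to one of length $\abs{\omega_0\times y}$. After splitting $A$ into gauge and transverse waves, the first term therefore has symbol $O(\Theta\lambda_2\abs{\omega_0\times\omega_2})$, by \eqref{Sym1}. In the second term we split both factors by \eqref{Deriv}, and the symbol is $O(\abs{\omega_0\times\xi_2})$. By \eqref{Sym2} both symbols are $O(\Theta\lambda_1^{1/2}\lambda_2^{1/2})$. Apply Lemma~\ref{LemProd}(ii) with
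\[
(s_0,s_1,s_2)=(-r,\ s-\tfrac12,\ s-\tfrac12),\qquad S=2s-r-1>1-\kappa .
\]

Finally, \eqref{N4} and \eqref{N5} are Lemma~\ref{LemProd}(i) with the triples $(-\frac23,s,s)$ and $(-\frac13,s,\frac23)$. \qed

\subsection{Proof of Lemma \ref{LemF}}
Let $Z$ be the space with norm $\norm{\angles\xi^{r-1}(\angles\xi+\abs\tau)^{b'}\widetilde u}_{L^2}$, restricted to the slab. Then $\Lambda^{-1}Z\subset X_\pm^{r,b'}$ for both signs. We claim that
\begin{equation}\label{Z}
A,\quad\partial A,\quad AA,\quad A\,\partial A,\quad AAA\ \in Z,
\end{equation}
with multilinear bounds in terms of $\norm A_s$.

The linear terms are in $Z$ because $r+b'\le s$. For the products, split each factor by \eqref{Deriv} and replace its Fourier transform by its modulus. At the output frequency,
\[
(\angles\xi+\abs\tau)^{b'}\lesssim\sum_j(\lambda_j^{b'}+L_j^{b'}),
\]
the sum being over the factors.

In a quadratic term, the factors lie in $X_{\pm_1}^{s,b}$ and $X_{\pm_2}^{s-1,b}$. The weights $\lambda_1^{b'}$ and $\lambda_2^{b'}$ are handled by Lemma~\ref{LemProd}(i) with the triples $(1-r,s-b',s-1)$ and $(1-r,s,s-1-b')$. For both we have $s_1+s_2=2s-1-b'>0$ and, by \eqref{Delta},
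\[
S=2s-r-b'>1,\qquad S+s_1+s_2=4s-r-1-2b'>\tfrac32 .
\]
For the weight $L_j^{b'}$, put that factor in $L^2_t$ and the other in $L^\infty_t$, and use $H^s\cdot H^{s-1}\subset H^{2s-5/2}\subset H^{r-1}$.

In a cubic term, the weighted factor lies in $L^2_tH^{1/3}$, by \eqref{Delta}, and the other two lie in $L^\infty_tH^{5/6}$. By \eqref{Sob} the product is in $L^2_tH^{-1}\subset L^2_tH^{r-1}$. This proves \eqref{Z}. In particular $N\in Z$.

We now go through the terms of \eqref{Curv}. By \eqref{Z}, both $[A_\alpha,A_\beta]$ and $\partial[A_\alpha,A_\beta]$ lie in $Z$, so $[A_\alpha,A_\beta]_\pm\in\Lambda^{-1}Z$. Next,
\[
(\partial_iA_j-\partial_jA_i)_\pm=\partial_iB_{j,\pm}-\partial_jB_{i,\pm}\in X_\pm^{r,b}.
\]
The last term is $E=\partial_t\mathbf A-\nabla A_0$. The Lorenz condition and \eqref{WaveA} give
\[
\PP E=\partial_tB,\qquad\dv E=-N_0,\qquad\partial_tE=\Delta B-\mathbf N .
\]
Consequently
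\[
E_\pm=\pm i\Lambda B_\pm+\tfrac12\Lambda^{-2}\bigl((1-\PP)E+\nabla N_0\bigr)\pm(2i\Lambda)^{-1}(B-\mathbf N).
\]
The first term is in $X_\pm^{r,b}$, and the others are in $\Lambda^{-1}Z$ by \eqref{Z}. \qed

\section{Proof of Lemma \ref{LemUnq}}\label{SecUnq}

No null structure is needed here, and constants may depend on the norm of $A$ in \eqref{Class}. Consider the statement
\begin{equation}\label{Gamma}
\norm{P_\mu N}_{L^2(S_T)}\lesssim\mu^\gamma\qquad\text{for all dyadic }\mu .
\end{equation}
By \eqref{Sob} it holds for $\gamma=\frac52-2s$, and the cubic part of $N$ satisfies it with $\gamma=3-3s$. We show that if \eqref{Gamma} holds for some $\gamma\in[3-3s,\frac52-2s]$, then it holds with $\gamma$ replaced by
\[
\gamma'=\tfrac12(\gamma+3-3s).
\]

By \eqref{WaveA} we have $(\partial_t\mp i\abs\nabla)A_\pm=G_\pm$, where
\[
G_\pm=\mp(2i\Lambda)^{-1}(N-A)\pm i(\Lambda-\abs\nabla)A_\pm .
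\]
So \eqref{Gamma} gives $\mu^s\norm{P_\mu G_\pm}_{L^1_tL^2_x}\lesssim\mu^{\gamma-1+s}$. Fix $\mu_1,\mu_2$, and let $\mu$ be the larger of them. We can cut $[-T,T]$ into $O(\mu^{\gamma-1+s})$ intervals $I$ such that
\[
\norm{P_{\mu_j}G_\pm}_{L^1(I;L^2)}\le\mu_j^{-s}\qquad\text{for }j=1,2\text{ and both signs}.
\]
We also have $\norm{P_{\mu_j}A_\pm}_{L^\infty_tL^2_x}\lesssim\mu_j^{-s}$. On each $I$, Duhamel's formula therefore writes $P_{\mu_j}A_\pm$ as a superposition of free waves, cut off in time, whose data have total $L^2$ norm $O(\mu_j^{-s})$. Apply \eqref{Deriv}, Lemma~\ref{LemFree} and Minkowski's inequality on each $I$, and sum the squares over the intervals. This gives
\[
\norm{P_{\mu_0}(P_{\mu_1}A\;P_{\mu_2}\partial A)}_{L^2(S_T)}\lesssim\mu^{(\gamma-1+s)/2}\,C_{\mu_0\mu_1\mu_2}\,\mu_1^{-s}\mu_2^{1-s}.
\]
The terms with $\mu\sim\mu_0$ sum to $O(\mu_0^{\gamma'})$. The terms with $\mu_1\sim\mu_2\gg\mu_0$ are $O(\mu_0^{1/2}\mu^{\gamma'-1/2})$. They also sum to $O(\mu_0^{\gamma'})$, since $\gamma'\le\frac{11}4-\frac52s<\frac12$ for $s>\frac9{10}$. This proves \eqref{Gamma} for $\gamma'$.

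By iteration, \eqref{Gamma} holds for every $\gamma>3-3s$. Hence $N-A\in L^2_tH^{\sigma-1}$ for every $\sigma<3s-2$, and \eqref{Lin} gives $\norm A_\sigma<\infty$. \qed

\end{document}
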